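# Exact Franck-Condon factors via an intensity bound for Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franck-Condon factors (FCFs) of a harmonic molecule are photon number probabilities of a Gaussian state. Known polynomial-time methods, including compressive sensing, only approximate the large FCFs. We show that these can be computed exactly. For a molecule with $N$ modes at any temperature, a deterministic algorithm lists all lines of intensity at least $\tau$, with their exact intensities, in a number of operations polynomial in $N$ and $1/\tau$. No sparsity is assumed. If the mean number of quanta per mode is bounded, the cost is $N^4\tau^{-2}$ up to logarithmic factors. The algorithm rests on two results. First, every Gaussian state gives the pattern $(n_1,n_2,\dots)$ a probability of at most $\prod_i(n_i+1)^{-1/3}$, and the exponent $1/3$ is optimal. Second, a single FCF can be evaluated at a cost that is exponential only in the number of excited modes.

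## I. Introduction

To assign a vibronic spectrum, one needs to know which transitions produce its strong lines and how strong they are. In the harmonic and Condon approximations, these intensities are output probabilities of Gaussian boson sampling [1,2]. The number of possible transitions grows exponentially with the size of the molecule. Moreover, each FCF is the square of a loop hafnian, up to a known factor, and loop hafnians are #P-hard to compute [3].

Exact methods use the Doktorov recursion [4] or loop hafnian formulas [5–7]. For $k$ modes with $K$ quanta each, the formula of [7] has about $(K+1)^{k/2}$ terms. The transitions to be evaluated are selected by prescreening [8,9], recently extended in [10], or by a best-first search over exact marginals [11]. These methods work well on many molecules, but we know of no earlier polynomial bound on their cost.

Approximate methods do run in polynomial time. Building on [12], Valson Jacob, Kaur, Roga and Takeoka [13] reconstructed the main lines of nearly sparse spectra at 0 K by applying polynomial time matching pursuit (PTMP) to nearest neighbor marginals. Their method has no error guarantee. Oh *et al.* [14] computed the spectrum in energy bins from its Fourier components, and approximated its peaks at high resolution by a sparse Fourier transform. The closest result to ours is that of Lim and Oh [15]. They estimate any marginal probability to additive error $\epsilon$ in randomized time $O(N^2\epsilon^{-2})$, and locate all large probabilities with the search of [16,17]. For individual lines, the cost in [14,15] is polynomial in $1/\epsilon$, and hence exponential in the number of correct digits. The same holds for a boson sampler.

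In this paper we remove both the error and the randomness. We prove that all lines above a threshold $\tau$ can be found and evaluated exactly with $\mathrm{poly}(N,1/\tau)$ operations, for every harmonic molecule and temperature. The reason is that an FCF which is expensive to compute must be small.

Section II A fixes the notation. Section II B bounds the intensity of a line in terms of its quantum numbers alone. Section II C evaluates a line at a cost matched to that bound, and Section II D describes the search. Section III states the resulting guarantee and its limits.

## II. Methods

### A. Gaussian state corresponding to a vibronic transition

In dimensionless normal coordinates, the Duschinsky relation reads $x'=Jx+\delta$. Here $J=\Omega'U\Omega^{-1}$, the matrix $U$ is orthogonal, and the diagonal matrices $\Omega,\Omega'$ contain the square roots of the initial and final frequencies [1]. Let $\phi_{\mathbf m}$ be the oscillator eigenfunctions and $P(\mathbf m)$ the Boltzmann weights of the initial levels. Following [2], we record the initial level in $N$ auxiliary modes:

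$$
\Psi(x',\xi)=|\det J|^{-1/2}\sum_{\mathbf m}\sqrt{P(\mathbf m)}\;\phi_{\mathbf m}\big(J^{-1}(x'-\delta)\big)\,\phi_{\mathbf m}(\xi).
$$

By Mehler's formula, this is a pure Gaussian state of $M=2N$ modes. For $\mathbf n=(\mathbf m',\mathbf m)$, the probability $p(\mathbf n)=|\langle \mathbf n|\Psi\rangle|^2$ equals $P(\mathbf m)$ times the FCF of the transition $\mathbf m\to\mathbf m'$. We call $\mathbf n$ a *line* and $p(\mathbf n)$ its *intensity*. At 0 K the auxiliary modes are dropped, so $M=N$ and $p(\mathbf n)$ is the FCF itself.

Any pure Gaussian state has a Bargmann function of the form

$$
F(z)=\sum_{\mathbf n}\langle \mathbf n|\Psi\rangle\frac{z^{\mathbf n}}{\sqrt{\mathbf n!}}=c_0\exp\!\big(\tfrac12 z^TBz+b^Tz\big),\qquad B=B^T,\quad \|B\|<1. \tag{1}
$$

For $\Psi\propto\exp[-\frac12(x-x_0)^T\Gamma(x-x_0)]$, one has $B=(1-\Gamma)(1+\Gamma)^{-1}$ and $b=\sqrt2(1+\Gamma)^{-1}\Gamma x_0$. We allow complex $B$ and $b$ throughout. We count arithmetic operations, comparisons and evaluations of elementary functions at unit cost. The parameters in (1) then follow from the molecular data in $O(M^3)$ operations.

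We will use the characteristic function [8,14]

$$
\chi(\theta)=\sum_{\mathbf n}p(\mathbf n)e^{i\theta\cdot \mathbf n}=\int \overline{F(z)}\,F(e^{i\theta_1}z_1,\dots,e^{i\theta_M}z_M)\,e^{-|z|^2}\frac{d^{2M}z}{\pi^M}. \tag{2}
$$

Since $\|B\|<1$, the quadratic form of this Gaussian integral has a positive definite real part. Integrating out the $2M$ real variables one at a time gives $\chi(\theta)$ in $O(M^3)$ operations.

For a line $\mathbf n$, let $k_1$ be the number of modes with $n_i=1$ and $k_2$ the number with $n_i\ge2$. We write

$$
k=k_1+k_2,\qquad |\mathbf n|=\sum_i n_i,\qquad W(\mathbf n)=2^{k_1/2+k_2}.
$$

### B. A bound on photon number probabilities of Gaussian states

**Theorem 1.** *For every Gaussian state, pure or mixed, and every pattern $\mathbf n$,*

$$
p(\mathbf n)\le\prod_i (n_i+1)^{-1/3}\qquad\text{and}\qquad p(\mathbf n)\le\frac1{W(\mathbf n)}. \tag{3}
$$

The proof uses the well-known fact that a beam splitter does not entangle two copies of a Gaussian state [18]. Entanglement created by Gaussian operations has been used before to quantify non-Gaussianity [19] and to bound Gaussian ranks [20]. For the exponent $1/3$ it matters that our beam splitter is unbalanced.

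*Proof.* A mixed Gaussian state is a mixture of pure Gaussian states [21], so we may assume (1). In the two-copy function $F(z)F(w)$, substitute

$$
z=u\cos\varphi-v\sin\varphi,\qquad w=u\sin\varphi+v\cos\varphi,\qquad \varphi=\tfrac12\arctan 2 .
$$

This is a unitary map, consisting of the same beam splitter on each mode and its copy. We have $z^TBz+w^TBw=u^TBu+v^TBv$, and the linear terms also separate. Hence $\Psi\otimes\Psi$ becomes a product $\Psi_1\otimes\Psi_2$ of unit vectors.

For a single mode, $zw=(u^2+uv-v^2)/\sqrt5$. The state $|n,n\rangle$, whose Bargmann function is $(zw)^n/n!$, therefore becomes $\sum_{|m|\le n}d_{n,m}|n+m,n-m\rangle$, with

$$
d_{n,m}=\frac{\sqrt{(n+m)!\,(n-m)!}}{5^{n/2}\,n!}\;[x^m]\,(1+x-x^{-1})^n. \tag{4}
$$

Here $[x^m]$ extracts a coefficient. Put $\lambda_n=\max_m d_{n,m}^2$. Unitarity and the Cauchy–Schwarz inequality give

$$
p(\mathbf n)=|\langle \mathbf n,\mathbf n|\Psi\otimes\Psi\rangle|
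=\Big|\sum_{\mathbf m}\Big(\prod_i d_{n_i,m_i}\Big)\langle \mathbf n+\mathbf m|\Psi_1\rangle\langle \mathbf n-\mathbf m|\Psi_2\rangle\Big|
\le\prod_i\sqrt{\lambda_{n_i}} .
$$

In Appendix A we prove that

$$
\lambda_0=1,\qquad\lambda_1=\tfrac25,\qquad \lambda_n\le\min\big\{\tfrac6{25},\,(n+1)^{-2/3}\big\}\quad(n\ge2). \tag{5}
$$

Since $\frac25<\frac12<2^{-2/3}$ and $\frac6{25}<\frac14$, both bounds follow. ∎

Thus a line of intensity at least $\tau$ excites at most $2\log_2(1/\tau)$ modes, whatever the displacements, frequency changes and mode mixing. Moreover, at most $\tau^{-3}$ patterns satisfy $\mathbf m\le\mathbf n$ entrywise. Even the Doktorov recursion, restricted to these patterns, therefore evaluates such a line in polynomial time.

### C. Evaluation of a single photon number probability

Write $H_{\mathbf m}=[z^{\mathbf m}]\exp(\frac12z^TBz+b^Tz)$, so that $p(\mathbf n)=|c_0|^2\,\mathbf n!\,|H_{\mathbf n}|^2$.

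**Theorem 2.** *For $\mathbf n\neq\mathbf 0$, the coefficient $H_{\mathbf n}$ can be computed exactly in $O\big(k^5|\mathbf n|^2\,W(\mathbf n)\big)$ arithmetic operations.*

For $k$ modes with $K\ge2$ quanta each, the exponential factor is $2^k$, in place of $(K+1)^{k/2}$. The proof carries a fixed number of coefficients along a lattice path, as in the difference holonomic gradient method [22]. Singly excited modes are treated in pairs, as in [6].

*Proof.* Set the variables of the unexcited modes to zero, leaving $k$ variables. Let $H_{\mathbf m}=0$ whenever an index is negative, and let $e_j$ be the unit vectors. Differentiating the generating function gives the Doktorov recursion

$$
(r_j+1)H_{\mathbf r+e_j}=b_jH_{\mathbf r}+\sum_l B_{jl}H_{\mathbf r-e_l},\qquad \mathbf r\in\mathbb Z^k. \tag{6}
$$

*Step 1: a moving window.* Suppose first that every principal submatrix $B_{SS}$ is invertible. Let $e_S=\sum_{j\in S}e_j$. The *window* at $\mathbf m$ consists of the $2^k$ numbers $H_{\mathbf m-e_S}$ with $S\subseteq\{1,\dots,k\}$. At $\mathbf m=\mathbf 0$ it contains $H_{\mathbf 0}=1$ and zeros.

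We now move the window from $\mathbf m$ to $\mathbf m+e_i$. The new entries with $i\in S$ already belong to the old window. For $i\notin S$, put $\mathbf r=\mathbf m-e_S$. The equations (6) with $j\in S$ read

$$
\sum_{l\in S}B_{jl}H_{\mathbf r-e_l}=m_jH_{\mathbf r+e_j}-b_jH_{\mathbf r}-\sum_{l\notin S}B_{jl}H_{\mathbf r-e_l}.
$$

Every $H$ on the right belongs to the old window. Solving this linear system gives $H_{\mathbf r-e_l}$ for $l\in S$. Equation (6) with $j=i$ then gives the required entry $H_{\mathbf r+e_i}$. One move costs $O(k^32^k)$ operations, and $|\mathbf n|$ moves reach $\mathbf n$.

*Step 2: general $B$.* Since $\|B\|<1$, all principal submatrices of $B+t\mathbb 1$ are invertible for $t\ge1$. The coefficient $H_{\mathbf n}$ formed with $B+t\mathbb 1$ is a polynomial in $t$ of degree at most $|\mathbf n|/2$. We evaluate it at $t=1,\dots,\lfloor|\mathbf n|/2\rfloor+1$ and interpolate to $t=0$. The total cost is $O(k^3|\mathbf n|^22^k)$.

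*Step 3: singly excited modes.* Form $\ell=\lfloor k_1/2\rfloor$ disjoint pairs of singly excited modes. Let $L$ be their union and $R$ the set of remaining excited modes. For a subset $P$ of the pairs, let $X_P$ be its adjacency matrix on $L$. By inclusion–exclusion,

$$
\prod_{j\in L}\partial_j=\sum_P(-1)^{\ell-|P|}\,[\eta^\ell]\exp\!\big(\tfrac\eta2\,\partial_L^TX_P\,\partial_L\big). \tag{7}
$$

Put $G=\eta(1-\eta X_PB_{LL})^{-1}X_P$. As power series in $\eta$,

$$
e^{\frac\eta2\partial_L^TX_P\partial_L}\,e^{\frac12z^TBz+b^Tz}\Big|_{z_L=0}=\gamma\,e^{\frac12z_R^TB'z_R+b'^Tz_R}, \tag{8}
$$

where

$$
B'=B_{RR}+B_{RL}GB_{LR},\qquad b'=b_R+B_{RL}Gb_L,\qquad \gamma=\frac{e^{b_L^TGb_L/2}}{\sqrt{\det(1-\eta X_PB_{LL})}} .
$$

Indeed, with a positive definite matrix $X$ in place of $X_P$, (8) is the formula for a Gaussian average over $z_L$ with covariance $\eta X$. The coefficients of both sides are polynomials in $X$, so (8) holds for every symmetric matrix.

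By (7), it suffices to extract the coefficient of $\eta^\ell z_R^{\mathbf n_R}$ from (8) for each $P$. We do this by running Steps 1 and 2 over the ring $\mathbb C[\eta]/(\eta^{\ell+1})$. A matrix over this ring is invertible when its constant term is, and the constant term of $B'$ is $B_{RR}$. Hence all the required inverses exist. Each ring operation costs $O(k^2)$. The exponential factor is $2^\ell\,2^{k-2\ell}\le\sqrt2\,W(\mathbf n)$. ∎

Only rational operations occur in this procedure. For rational $B$ and $b$, it returns $p(\mathbf n)/p(\mathbf 0)$ as an exact fraction.

### D. Polynomial time line search

As in [13], we recover the lines from a small number of linear measurements of $p$. In place of two-mode marginals, we use the distributions of weighted photon counts modulo a prime. The search proceeds by prefixes [16,17]. The weights are chosen one coordinate at a time, as in sparse Fourier transforms on rank-1 lattices [23].

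Fix $0<\tau\le\frac12$, and let $\bar n$ be the largest mean photon number of a mode. By Theorem 1 and Appendix B, a line of intensity at least $\tau$ has at most

$$
K=\Big\lceil\min\big\{\tau^{-3},\ (4\bar n+5)\ln(2/\tau)\big\}\Big\rceil \tag{9}
$$

quanta in each mode. The algorithm has four stages.

1. **Initialization.** Put $s=\lfloor1/\tau\rfloor$ and choose a prime $q$ with $Ks^2<q\le2Ks^2$. Let $C_0$ contain only the empty sequence.

2. **Support detection.** For $j=1,\dots,M$, choose $a_j\in\mathbb Z_q$ so that $h_j(\mathbf n)=a_1n_1+\dots+a_jn_j \bmod q$ is injective on $C_{j-1}\times\{0,\dots,K\}$. For all $r\in\mathbb Z_q$, compute
$$
y_j(r)=\sum_{\mathbf n:\,h_j(\mathbf n)=r}p(\mathbf n)=\frac1q\sum_{l=0}^{q-1}e^{-2\pi i lr/q}\,\chi\Big(\frac{2\pi l}{q}(a_1,\dots,a_j,0,\dots,0)\Big). \tag{10}
$$
Let $C_j$ consist of the $\mathbf u\in C_{j-1}\times\{0,\dots,K\}$ with $y_j(h_j(\mathbf u))\ge\tau$.

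3. **Pruning.** Discard every $\mathbf n\in C_M$ with $W(\mathbf n)>1/\tau$.

4. **Evaluation.** Compute the remaining intensities by Theorem 2, and output the lines with $p(\mathbf n)\ge\tau$.

The first sum in (10) runs over all patterns, so it involves no truncation error.

## III. Results: Exact computation of FC factors

### A. Guarantee and running time

**Theorem 3.** *For every pure Gaussian state of $M$ modes, and hence for every harmonic transition at any temperature, the algorithm outputs precisely the lines with $p(\mathbf n)\ge\tau$, together with their exact intensities. It is deterministic and uses*

$$
\tilde O\big((M^4K+K^2)\,\tau^{-2}\big)
$$

*operations, where $K$ is given by (9) and $\tilde O$ hides powers of $\log(1/\tau)$. This is $\tilde O(M^4\tau^{-2})$ for bounded $\bar n$, and it is polynomial in $M$ and $1/\tau$ uniformly over all states.*

*Proof.* We show by induction that $h_j$ is injective on $C_j$, that $|C_j|\le s$, and that $C_j$ contains the length-$j$ prefix of every line of intensity at least $\tau$. This is clear for $j=0$.

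Assume it for $j-1$. Two distinct candidates $(\mathbf u,c)$ and $(\mathbf u',c')$ with $c=c'$ never have the same value of $h_j$. If $c>c'$, they have the same value only for

$$
a_j=\big(h_{j-1}(\mathbf u')-h_{j-1}(\mathbf u)\big)(c-c')^{-1}\bmod q .
$$

At most $Ks^2<q$ values of $a_j$ are excluded, and we find an admissible one by listing them.

The numbers $y_j(r)$ are nonnegative and sum to one, so at most $s$ of them reach $\tau$. Injectivity then gives $|C_j|\le s$. If $p(\mathbf n)\ge\tau$, the prefix of $\mathbf n$ is a candidate. It is retained because $y_j(h_j(\mathbf n))\ge p(\mathbf n)$. This completes the induction.

By Theorem 1, pruning removes only lines with $p(\mathbf n)<\tau$. The evaluation removes all other such lines, so the output is correct.

Each of the $M$ rounds requires $q$ values of $\chi$, one fast Fourier transform of length $q$, and $\tilde O(q)$ further operations. This gives $\tilde O(M^4K\tau^{-2})$. At most $1/\tau$ lines are evaluated. Each has $W(\mathbf n)\le1/\tau$, $k\le2\log_2(1/\tau)$ and $|\mathbf n|\le kK$, and so costs $\tilde O(K^2/\tau)$ by Theorem 2. ∎

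The output certifies its own quality, since its $\ell_1$ distance from the full distribution is one minus the sum of the listed intensities. Suppose, as in the setting of [13], that $S$ lines carry all but $\epsilon$ of the total intensity. With $\tau=\epsilon/S$, those of them below the threshold carry at most $\epsilon$. The $\ell_1$ error is then at most $2\epsilon$, and it comes entirely from omitted lines.

The gain over [14,15] lies in exactness and determinism. We do not claim a speedup when only rough intensities are needed.

### B. Limits to further improvement

**The exponent in Theorem 1 is optimal.** Take a single mode with $\Psi\propto e^{-\Gamma(x-x_0)^2/2}$, where $x_0^2=2\Gamma^3$ and $\Gamma$ is large. Its photon number has mean $\Gamma^3+O(\Gamma)$ and variance

$$
\frac{x_0^2}{2\Gamma}+\frac{(\Gamma-\Gamma^{-1})^2}{8}\le\frac98\,\Gamma^2 .
$$

By Chebyshev's inequality, $O(\Gamma)$ integers near $\Gamma^3$ carry probability at least $3/4$. One of them has $p(n)\ge c\,n^{-1/3}$, with an absolute constant $c>0$. Products of such states attain the first bound in (3) up to a constant factor per mode.

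**A power of $1/\tau$ is needed even for one given line.** Under the counting exponential time hypothesis (#ETH), permanents of $l\times l$ matrices with entries in $\{-1,0,1\}$ cannot be computed in time $2^{o(l)}$ [24]. We deduce that, under #ETH, no algorithm computes every FCF $p$ exactly in time $p^{-o(1)}$ times a polynomial in the input length.

Let $Y$ be such a matrix, and put $Y_t=\mathbb 1+tY$ with $0\le t\le1/(4l^2)$. Then $\|Y_t\|\le\frac54$ and $|\operatorname{per}Y_t-1|\le(1+lt)^l-1<\frac12$. Consider the $2l$-mode state $F=c_0\exp(\frac12z^TY_tw)$. Its matrix $B$ is real. It therefore describes a transition at 0 K, where $\Gamma=(JJ^T)^{-1}$ can be any real positive definite matrix. For this state,

$$
p(1,\dots,1)=4^{-l}\det\!\big(\mathbb 1-\tfrac14Y_t^TY_t\big)\,(\operatorname{per}Y_t)^2\ge\tfrac14\,7^{-l}.
$$

The supposed algorithm would give the positive number $\operatorname{per}Y_t$ in time $2^{o(l)}$. Interpolation at $t=j/(4l^3)$, $j=0,\dots,l$, would then give $\operatorname{per}Y$ as the coefficient of $t^l$.

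**Nearest neighbor marginals are insufficient.** Consider the two six-mode states

$$
F\propto e^{(z_1z_4+z_2z_5+z_3z_6)/2}\qquad\text{and}\qquad F\propto e^{(z_1z_3+z_2z_5+z_4z_6)/2}.
$$

In both, any two adjacent modes are independent, and each has the distribution $\frac34\,4^{-n}$. The line $(1,0,0,1,0,0)$ has intensity $27/256$ in the first state and $0$ in the second. Any method that sees only these marginals, including PTMP, errs by more than $0.05$ on this line for one of the two states.

## IV. Conclusions

We have shown that the strong lines of a harmonic vibronic spectrum can be listed and evaluated exactly in deterministic polynomial time, without assumptions on sparsity or temperature. The worst-case hardness of FCFs is therefore confined to lines of superpolynomially small intensity. Theorem 1 also limits the fidelity between any Gaussian state and any multimode Fock state, and Theorem 2 applies to any pure Gaussian boson sampler.

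Our costs are operation counts. We have not implemented the algorithm or studied its stability in floating-point arithmetic. The guarantee also requires a thermal or vacuum initial state. For a fixed excited initial level the bound (3) fails, as the identity transition shows.

Two questions remain open. The output has at most $1/\tau$ lines, so the factor $\tau^{-2}$ may not be optimal. Also, our proof gives $p(1,\dots,1)\le(2/5)^{k/2}$ on $k$ modes, whereas products of two-mode squeezed states reach $2^{-k}$. We do not know the best base.

## Appendix A: Beam splitter coefficients

We prove (5). The order $n^{-2/3}$, with an unspecified constant, follows from known bounds on spherical harmonics [25]. We need the constant to be at most one, because it is raised to the number of excited modes. Since $|d_{n,-m}|=|d_{n,m}|$, we take $m\ge0$.

### 1. The cases $n\le8$

The integers $t_{n,m}=[x^m](1+x-x^{-1})^n$ obey $t_{n+1,m}=t_{n,m}+t_{n,m-1}-t_{n,m+1}$. With (4), this gives the following values of $5^nd_{n,m}^2$.

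| $n$ | $m=0$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 1 | **2** | | | | | | | |
| 2 | 1 | **6** | 6 | | | | | | |
| 3 | 25 | 0 | **30** | 20 | | | | | |
| 4 | 25 | 80 | 10 | **140** | 70 | | | | |
| 5 | 121 | 270 | 210 | 140 | **630** | 252 | | | |
| 6 | 1681 | 42 | 1680 | 420 | 1134 | **2772** | 924 | | |
| 7 | 841 | 6776 | 336 | 8232 | 462 | 7392 | **12012** | 3432 | |
| 8 | 15625 | 16200 | 20160 | 9240 | 34650 | 0 | 42900 | **51480** | 12870 |

As a check, the first entry of each row plus twice the others equals $5^n$. The bold maxima give $\lambda_1=\frac25$. They also give $\lambda_n\le\frac6{25}<\frac14\le(n+1)^{-2/3}$ for $2\le n\le7$, and $\lambda_8<0.14<9^{-2/3}$.

### 2. The cases $n\ge9$

Here $(n+1)^{-2/3}<\frac6{25}$, so it suffices to show that $d_{n,m}^2\le(n+1)^{-2/3}$. Define

$$
d(\theta)=\frac{\sqrt{(n+m)!\,(n-m)!}}{n!}\,[x^m]\Big(\cos\theta+\frac{\sin\theta}2(x-x^{-1})\Big)^n. \tag{A1}
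$$

Then $d_{n,m}=d(\beta)$, where $\beta=\arctan2$ and $\sin^2\beta=\frac45$. By Laplace's integral for the associated Legendre functions,

$$
d(\theta)=\pm\sqrt{\frac{(n-m)!}{(n+m)!}}\;P_n^m(\cos\theta).
$$

For $m=0$, Bernstein's inequality $\sin\theta\,P_n(\cos\theta)^2<2/(\pi n)$ [27] gives $d_{n,0}^2<1/n<(n+1)^{-2/3}$.

Now let $m\ge1$, $\nu=n+\frac12$ and $f=\sqrt{\sin\theta}\,d(\theta)$. The Legendre equation becomes

$$
f''+Qf=0,\qquad Q=\nu^2-\frac{m^2-\frac14}{\sin^2\theta}.
$$

On $(0,\pi/2)$, both $Q'$ and $-Q''$ are positive and decreasing.

*Step 1: the oscillatory region.* We show that, wherever $Q>0$ in $(0,\pi/2]$,

$$
\sqrt Q\,f^2\le\kappa,\qquad \kappa=\sqrt{3/7}. \tag{A2}
$$

The argument uses a Sonin function, as in [26]. With $d\xi=\sqrt Q\,d\theta$, the function $g=Q^{1/4}f$ satisfies

$$
g_{\xi\xi}+(1+\psi)g=0,\qquad \psi=\frac{5Q'^2}{16Q^3}-\frac{Q''}{4Q^2}.
$$

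The function $\psi$ is positive and decreasing. Hence $g^2+g_\xi^2/(1+\psi)$ is nondecreasing, since its derivative is $-\psi_\xi g_\xi^2/(1+\psi)^2$. Using $Q'(\pi/2)=0$, we obtain

$$
\sqrt Q\,f^2\le Q_*^{1/2}f(\tfrac\pi2)^2+Q_*^{-1/2}f'(\tfrac\pi2)^2, \tag{A3}
$$

where $Q_*=Q(\frac\pi2)=(n-m+\frac12)(n+m+\frac12)+\frac14$.

Let $\rho_j=(j-1)!!/j!!$ and $\sigma_j=(j+\frac12)\rho_j^2$. Then $\sigma_{j+2}>\sigma_j$, because $(j+\frac52)(j+1)^2-(j+\frac12)(j+2)^2=\frac12$. For even $j$, Wallis' product therefore gives $\sigma_j<2/\pi$. The odd terms start with $\sigma_1=\frac32$ and $\sigma_3=\frac{14}9$.

If $n-m$ is even, (A1) gives $f'(\frac\pi2)=0$ and $f(\frac\pi2)^2=\rho_{n-m}\rho_{n+m}$. Since $\nu^2-m^2\ge n+\frac14$, the right side of (A3) is at most

$$
\frac2\pi\Big(1+\frac1{4n+1}\Big)^{1/2}<0.65<\kappa .
$$

If $n-m$ is odd, (A1) gives $f(\frac\pi2)=0$ and $f'(\frac\pi2)^2=1/(\rho_{n-m}\rho_{n+m})$. The right side of (A3) is then at most $(\sigma_{n-m}\sigma_{n+m})^{-1/2}\le(\sigma_1\sigma_3)^{-1/2}=\kappa$. This proves (A2).

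*Step 2: the turning point.* We show that

$$
\big(\tfrac12Q'(\beta)\big)^{1/3}f(\beta)^2\le\kappa. \tag{A4}
$$

Near zero, $f$ behaves as a positive multiple of $\theta^{m+1/2}$. Either $f$ or $f'$ vanishes at $\pi/2$, so $f'$ has a first zero $\theta_1\in(0,\pi/2]$. Put $f_1=f(\theta_1)$ and $Q_1=Q(\theta_1)$. The function $f'^2+Qf^2$ tends to zero as $\theta\to0$, and its derivative is $Q'f^2$. Thus

$$
Q_1f_1^2=\int_0^{\theta_1}Q'f^2\,d\theta>0 .
$$

On $(0,\theta_1)$ we have $(f'^2+Q_1f^2)'=2ff'(Q_1-Q)\ge0$, and so $0<f'\le\sqrt{Q_1(f_1^2-f^2)}$.

Let $\alpha=\min\{\beta,\theta_1\}$ and $r=f(\alpha)/f_1$. Substituting $t=f/f_1$ gives

$$
Q_1f_1^2\ge Q'(\beta)\int_0^\alpha f^2\,d\theta\ge\frac{Q'(\beta)f_1^2}{\sqrt{Q_1}}\int_0^r\frac{t^2\,dt}{\sqrt{1-t^2}}\ge\frac{Q'(\beta)f_1^2}{\sqrt{Q_1}}\cdot\frac{r^6}2 .
$$

The last step uses $t^6(1-t^2)\le\frac{27}{256}<\frac19$, which makes the integrand at least $3t^5$. Hence $\sqrt{Q_1}\ge r^2(\frac12Q'(\beta))^{1/3}$.

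If $\beta\le\theta_1$, then (A2) gives $f(\beta)^2=r^2f_1^2\le r^2\kappa/\sqrt{Q_1}$. If $\beta>\theta_1$, then $r=1$ and $f(\beta)^2\le\kappa/\sqrt{Q(\beta)}\le\kappa/\sqrt{Q_1}$. In both cases (A4) follows.

*Step 3: combining the bounds.* Suppose that $d_{n,m}^2>(n+1)^{-2/3}$. Then

$$
Z=\frac{\kappa}{f(\beta)^2}<\sqrt{\frac{15}{28}}\,(n+1)^{2/3}.
$$

By (A2) and (A4), $Q(\beta)\le Z^2$ and $Q'(\beta)\le2Z^3$. Since $Q'=2(\nu^2-Q)\cot\theta$ and $\cot\beta=\frac12$, we have

$$
\nu^2=Q(\beta)+Q'(\beta)\le Z^2+2Z^3 .
$$

Dividing by $(n+1)^2$ gives

$$
\Big(1-\frac1{2(n+1)}\Big)^2<\frac{15}{28}(n+1)^{-2/3}+2\Big(\frac{15}{28}\Big)^{3/2}.
$$

For $n\ge9$ the left side is at least $0.9025$, while the right side is less than $0.1155+0.7843<0.9$. This contradiction proves (5). ∎

## Appendix B: Photon number cutoff

We prove the second bound in (9). The Husimi distribution of mode $i$ is Gaussian, with $\mathbb E|\alpha|^2\le\bar n+1$. A real Gaussian variable $X$ of any mean satisfies $\mathbb EX^{2j}\le(2j-1)!!\,(\mathbb EX^2)^j$, as one sees by expanding both sides in the mean and variance. Applying this to $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$ and using Minkowski's inequality, we find

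$$
\langle \hat a^{\dagger j}\hat a^j\rangle\le\langle \hat a^j\hat a^{\dagger j}\rangle=\mathbb E|\alpha|^{2j}\le(2j-1)!!\,(\bar n+1)^j .
$$

With $t=1/(4\bar n+4)$, it follows that

$$
p(\mathbf n)(1+t)^{n_i}\le\big\langle(1+t)^{\hat a^\dagger\hat a}\big\rangle=\sum_{j\ge0}\frac{t^j}{j!}\langle \hat a^{\dagger j}\hat a^j\rangle\le\big(1-2t(\bar n+1)\big)^{-1/2}=\sqrt2 .
$$

Since $\ln(1+t)\ge1/(4\bar n+5)$, the condition $p(\mathbf n)\ge\tau$ implies $n_i\le(4\bar n+5)\ln(2/\tau)$. ∎
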